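\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\let\noi=\noindent
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ord{\mathrm{ord}}
\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\gp{\mathfrak{p}}
\title{POLYNOMIAL DEGREE BOUNDS FOR SUMS OF SQUARES IN THE PRESENCE OF ZEROS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the degree needed to represent a polynomial $f$ in the preordering of
a compact semi-algebraic set $S$, when $f$ is allowed to vanish on $S$. For
fixed numbers of variables and constraints and fixed degrees, we show that if a
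representation exists, then there is one whose degree is polynomial in the
height of the data. This is proved for all compact sets in the plane, for solid
sets in $\R^3$, for manifolds with corners of dimension at most four and, in
every dimension, when the zeros of $f$ in $S$ form a set of dimension at most
one. The zeros may be arbitrarily degenerate.

In particular, we obtain polynomial bounds in Scheiderer's theorems on compact
surfaces and on uniform denominators for ternary forms.

We also prove the lower bound conjectured by Baldi and Ko\v{c}vara for
quadratic modules at a transversal corner.
\end{abstract}

\section*{Introduction}
\setcounter{section}{0}
\setcounter{subsection}{1}

Throughout, $R$ denotes a real closed field and $A=R[x_1,\dots,x_n]$. In this
Introduction $R=\R$. We write $|x|^2=\sum x_i^2$, and $\|p\|$ for the sum of
the absolute values of the coefficients of $p\in A$. Given
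$g=(g_1,\dots,g_m)\in A^m$, put
$$
S=\{x\in R^n\ |\ g_1(x)\ge0,\dots,g_m(x)\ge0\},\qquad
Z(f)=\{x\in S\ |\ f(x)=0\},
$$
and $g^e=\prod g_i^{e_i}$ for $e\in\{0,1\}^m$.

\begin{deft}
A \textbf{representation} of $f\in A$ is an identity $f=\sum_e\sigma_eg^e$ in
which every $\sigma_e$ is a sum of squares in $A$. Its \textbf{degree} is
$\max_e\deg(\sigma_eg^e)$. The polynomials having a representation form the
\textbf{preordering} $T=T(g)$. For $f\in T$, the least degree of a
representation is denoted by $\deg_g(f)$.
\end{deft}

Schm\"udgen \cite{Sm} proved that if $S$ is compact, then $T$ contains every
polynomial which is strictly positive on $S$. In particular,
$\rho-|x|^2\in T$ for large $\rho$, and adding this polynomial to $g$ changes
$\deg_g$ by a bounded amount. We say that $g$ is \textbf{bounded} if
$g_1=\rho-|x|^2$ with $\rho>0$.

Many polynomials with zeros in $S$ belong to $T$ as well. By a theorem of
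Scheiderer \cite{S4}, on a non-singular affine surface whose set of real
points is compact, \emph{every} non-negative polynomial is a sum of squares.
In polynomial optimization, the hierarchy of semidefinite relaxations attached
to $T$ certifies the minimum $f_{\min}$ of $f$ exactly when $f-f_{\min}\in T$,
and $\deg_g(f-f_{\min})$ measures the order at which it does so.

If $S$ is compact and $\dim S\ge2$, then $\deg_g(f)$ cannot be bounded in
terms of $g$ and $\deg f$ alone \cite{S3}, so the coefficients of $f$ must
enter. For strictly positive $f$ the situation is well understood.
Schweighofer \cite{Sw} gave a bound which is polynomial in $\|f\|/f_{\min}$.
The analogue for quadratic modules is due to Baldi and Mourrain \cite{BM}, and
sharp exponents were found in \cite{BGH}. These bounds become infinite when
$f_{\min}=0$.

\begin{prob}\label{problem}
Bound $\deg_g(f)$, in terms of the coefficients of $f$ and $g$, for the
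polynomials $f\in T$ which have zeros in $S$.
\end{prob}

Baldi and Ko\v{c}vara \cite{BK} note that no general effective bound is known
in this situation. Under non-degeneracy conditions at the zeros, which force
$Z(f)$ to be finite, representations exist by the work of Marshall \cite{Ma}
and Nie \cite{Ni}. For finitely many non-degenerate zeros in the interior of
$S$, Kriel and Schweighofer \cite{KS} showed that some bound exists, without a
rate of growth. We know of no earlier bound for degenerate or non-isolated
zeros, even on the two-dimensional sphere.

We shall work under any one of the following hypotheses.
\begin{enumerate}
\item[(a)] $\dim Z(f)\le1$.
\item[(b)] $n=3$ and $S$ is the closure of its interior.
\item[(c)] $g=(g_1,\dots,g_l,\pm h_1,\dots,\pm h_p)$ with $n-p\le4$, and at
each point of $S$ the gradients of the $h_j$ and of those among
$g_1,\dots,g_l$ which vanish there are linearly independent.
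\end{enumerate}
Hypotheses (b) and (c) put no restriction on $f$, and for $n\le2$ hypothesis
(a) holds for every $f\ne0$. The \textbf{height} of a family of polynomials
with rational coefficients is the largest absolute value of a numerator or
denominator of a coefficient.

\begin{thm}\label{main}
Fix $n,m,d$. There is a real-valued function $\kappa$, semi-algebraic over
$\Q$, on the space of all $(f,g_1,\dots,g_m)$ of degrees at most $d$, with the
following property. If $g$ is bounded, $f\in T(g)$ and one of (a), (b), (c)
holds, then $\deg_g(f)\le\kappa(f,g)$. If, in addition, $(f,g)$ has rational
coefficients and height $H$, then
$$
\deg_g(f)\le C\,H^c,
$$
where $C$ and $c$ depend only on $n,m,d$.
\end{thm}

\begin{cor}\label{surfaces}
(1) Let $X$ be a non-singular affine surface, defined over $\Q$ and
irreducible over $\R$, with $X(\R)$ compact. Every rational polynomial of
degree at most $d$ and height $H$ which is non-negative on $X(\R)$ is equal on
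$X$ to a sum of squares of real polynomials of degree at most $CH^c$. Here
$C,c$ depend only on $X$ and $d$.

(2) Let $f$ be a rational form of even degree $d$ and height $H$ in $n\le5$
variables. If $|x|^{2k}f$ is a sum of squares of real forms for some $k$, then
this is so for some $k\le CH^c$, where $C,c$ depend only on $d$. For $n=3$
this applies to every non-negative form.
\end{cor}

For positive definite forms, a bound as in (2) is due to Reznick \cite{Re}.
The power of $H$ in Theorem \ref{main} cannot be avoided, and $c$ must grow
with $d$ (Remark \ref{sharp}). We prove one more lower bound, which concerns
representations without products of the $g_i$.

\begin{thm}\label{corner}
Suppose that $g_1,g_2$ vanish at a point $z$ and have independent gradients
there, and that $g_j(z)>0$ for $j>2$. There is $c>0$ such that, for all
$\varepsilon>0$, every identity
$g_1g_2+\varepsilon=\sigma_0+\sum\sigma_ig_i$ with sums of squares $\sigma_i$
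has a term of degree at least $c\,\varepsilon^{-1/4}$.
\end{thm}

Conjecture 2 of \cite{BK} states that the least degree has exact order
$\varepsilon^{-1/4}$ when the quadratic module generated by $g$ is
archimedean. It is observed there that the upper bound follows from
\cite{BGH}. Theorem \ref{corner} supplies the lower bound, and so settles the
conjecture.
\medskip

Here is how the argument is divided. Part 1 treats linear matrix inequalities
whose coefficients are polynomials in one variable. We show that if such an
inequality has a polynomial solution, then a substitution of bounded degree
makes it stable under small perturbations, after which it can be solved by
approximation. In Part 2 we introduce certificates. A certificate is a finite
set of algebraic data, including a stable inequality, from which a
representation can be built with control of the degree. In Part 3 we construct
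certificates of bounded complexity under each of (a), (b), (c), deduce the
upper bounds, and prove the lower bounds.

Several ingredients are borrowed.
\begin{enumerate}
\item The use of non-archimedean real closed fields to obtain degree bounds
goes back to Prestel (see \cite{PD}, Chapter 8). It is also the method of
\cite{KS}.
\item Lifting a representation from an infinitesimal neighbourhood of the zero
set is the principle behind Scheiderer's local--global criteria \cite{S2}; see
also \cite{KMS}. The end of the proof of Proposition \ref{degree} is a
quantitative form of it.
\item Bliman \cite{Bl} showed that a \emph{strict} matrix inequality with
parameters has polynomial solutions. Our passage from a non-strict inequality
to a stable one is a variant of facial reduction \cite{BW}.
\item Case (c) rests on Scheiderer's theorem on two-dimensional regular local
rings \cite{S1}. For polynomial rings, the consequence we draw from it goes
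back to Delzell \cite{De}.
\end{enumerate}

Our results have three limitations. Problem \ref{problem} remains open outside
the cases (a), (b), (c). The constants $C,c$ come from a compactness argument
and are not explicit. Lastly, Theorem \ref{main} is about preorderings and
makes no claim for arbitrary quadratic modules; the two notions agree for the
ball and for real varieties.

\section*{\Large Part 1. Linear matrix inequalities in one parameter.}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Conventions on ultrapowers.}\label{ultra}

Fix a non-principal ultrafilter $\mathcal U$ on $\N$. ``For almost all $\nu$''
means ``for all $\nu$ in a member of $\mathcal U$''. The ultrapower
$R=\R^{\mathcal U}$ is real closed. A polynomial $p$ over $R$ is given by a
sequence of real polynomials $p_\nu$ of bounded degree, its
\textbf{components}. If $I$ is an ideal of a polynomial ring over $R$, or a
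submodule of a finite free module, then $I_\nu$ is generated by the components
of a fixed finite set of generators of $I$. We use the following standard
facts, for which see \cite{DS}.
\begin{enumerate}
\item[(U1)] A first order property of finitely many polynomials holds over $R$
if and only if it holds for almost all components. The dimension of a
semi-algebraic set is expressed by such properties.
\item[(U2)] Forming syzygies, intersections, and kernels of homomorphisms of
affine algebras, and eliminating variables from an ideal or a submodule, all
commute with taking the $\nu$-th component, for almost all $\nu$. Indeed, a
Gr\"obner basis computation involves only finitely many field operations and
tests for zero.
\item[(U3)] Almost all components of a prime ideal are prime.
\end{enumerate}

We also need the following theorem.

\begin{thm}\textnormal{\textbf{(Ax--Kochen, Ershov \cite{AK}, \cite{Er})}}
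\label{AKE}
An extension of henselian valued fields of residue characteristic zero is
elementary, provided the induced extensions of residue fields and of ordered
value groups are elementary.
\end{thm}

\subsection{Stable pencils.}

A \textbf{pencil} over $R$ is an expression
$$
F(t,y)=F_0(t)+y_1F_1(t)+\dots+y_rF_r(t),
$$
where the $F_j$ are symmetric matrices of the same size with entries in
$R[t]$. When $y$ is a vector of functions of $t$, we write $F(y)$ for
$F(t,y(t))$. In this Part, $|y|=\max|y_j|$.

\begin{deft}
The pencil $F$ is \textbf{stable} if for every $p\in[-1,1]$ there is
$z\in R^r$ such that $F(t,y)\succeq0$ for all $(t,y)$ in a neighbourhood of
$(p,z)$. For $0<\delta\le1$, it is \textbf{$\delta$-stable} if one can always
take $|z|\le1/\delta$ and the neighbourhood
$\{|t-p|\le\delta,\ |y-z|\le\delta\}$.
\end{deft}

Over $\R$, a stable pencil is $\delta$-stable for some $\delta$, because
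$[-1,1]$ is compact.

\begin{lem}\label{approx}
Let $F$ be a $\delta$-stable pencil over $\R$. There is $y\in\R[t]^r$ of
degree at most $C_0\delta^{-3}$ such that $F(y)\succeq0$ and $|y|\le2/\delta$
on $[-1,1]$. Here $C_0$ is an absolute constant.
\end{lem}

\noi Proof: Divide $[-1,1]$ by points $p_i$ into intervals of length between
$\delta/2$ and $\delta$. Let $z_i$ be the vector attached to $p_i$ by the
definition, and let $z(t)$ be the piecewise linear function with $z(p_i)=z_i$.
For $t\in[p_i,p_{i+1}]$, the convex set $\{y\ |\ F(t,y)\succeq0\}$ contains
the cubes of radius $\delta$ about $z_i$ and $z_{i+1}$. Hence it contains the
cube of radius $\delta$ about $z(t)$. The function $z$ has Lipschitz constant
at most $4\delta^{-2}$. By Jackson's theorem it lies within $\delta$ of a
vector of polynomials of degree at most $C_0\delta^{-3}$. $\Box$

\subsection{Making a solvable pencil stable.}

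In this section $R=\R^{\mathcal U}$.

\begin{prop}\label{stabilize}
Let $F$ be a pencil over $R$. Suppose that for almost all $\nu$ there is
$y_\nu\in\R[t]^r$, of any degree, such that $F_\nu(y_\nu)\succeq0$ on $\R$.
Then there are a vector $y^0$ and a matrix $Y$, with entries in $R[t]$, such
that the pencil $(t,z)\mapsto F(t,y^0(t)+Y(t)z)$ is stable.
\end{prop}

\noi Proof: Let $K=R(t)$ and $K^*=\R(t)^{\mathcal U}$, so that $K\subset K^*$.
The $y_\nu$ define a vector $y^*$ over $K^*$.

The field $K$ is algebraically closed in $K^*$. Indeed, suppose that
$\varphi\in K^*$ satisfies $a_k\varphi^k+\dots+a_0=0$, with $a_i\in R[t]$ and
$a_0a_k\ne0$. For almost all $\nu$, the numerator and denominator of
$\varphi_\nu$ divide $a_{0,\nu}$ and $a_{k,\nu}$, respectively. Their degrees
are therefore bounded, and $\varphi\in K$. As the characteristic is zero,
$K^*$ is linearly disjoint over $K$ from every algebraic extension of $K$.
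\medskip

\noi\textbf{Step 1. Removing the rational kernel.} Let $\ell$ be the size of
$F$, and let $V=\{w\in K^\ell\ |\ F(y^*)w=0\}$. The module $V\cap R[t]^\ell$
is a direct summand of $R[t]^\ell$. After a congruence by an element of
$GL_\ell(R[t])$, which does not affect semidefiniteness at any $t$, we may
assume that $V$ is spanned by the last $k$ basis vectors.

The vanishing of the last $k$ columns of $F(y)$ is a system of linear
equations for $y$ over $R[t]$, and $y_\nu$ solves its $\nu$-th component. The
Smith normal form of this system is valid for almost all components. Hence the
system is solvable over $R[t]$, its solutions are the vectors $y^0+Yz$ for
suitable $y^0$ and $Y$, and $y_\nu=y^0_\nu+Y_\nu z_\nu$ with polynomial
$z_\nu$ for almost all $\nu$. Substitute $y=y^0+Yz$ and delete the last $k$
rows and columns, which are now identically zero. If nothing is left, we are
done. Otherwise we have reduced to the case where
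\begin{equation}\label{nokernel}
F(y^*)w\ne0\quad\text{for all }w\in K^\ell\setminus\{0\}.
\end{equation}

\noi\textbf{Step 2. Local solutions of full rank.} Fix $p\in R$. Let $O$ be
the ring of germs of Nash functions at $p$, and $L$ its field of fractions.
Then $L$ is the henselization of $K$ for the valuation $\ord_p$ (\cite{BCR},
Chapter 8). Let $L^*$ be the ultraproduct of the fields $\R((t-p_\nu))$. It is
henselian, with residue field $R$ and value group $\Z^{\mathcal U}$. It
contains $K^*$, and hence also $L$. By Theorem \ref{AKE}, the extension
$L\subset L^*$ is elementary.

Call a symmetric matrix over $L$ or $L^*$ \emph{positive} if all its principal
minors are squares. Over $L$, this means that the matrix is positive
semidefinite on a punctured neighbourhood of $p$. The entries of $y^*$ lie in
the valuation ring of $L^*$, and $F(y^*)$ is positive. Hence
$$
\mathcal Y=\{y\in O^r\ |\ F(y)\text{ is positive}\}
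$$
is not empty. It is closed under taking midpoints. Choose $y_p\in\mathcal Y$
such that $F(y_p)$ has maximal rank. The kernel of a sum of two positive
matrices is the intersection of their kernels. So any $w\in L^\ell$ with
$F(y_p)w=0$ satisfies $F(y)w=0$ for all $y\in\mathcal Y$.

The last statement is of first order, with parameters in $L$. It therefore
holds in $L^*$, and $F(y^*)w=0$. Write $w=\sum c_iw_i$, where $w_i\in K^\ell$
and the $c_i\in L$ are linearly independent over $K$. By linear disjointness,
$F(y^*)w_i=0$ for all $i$, and (\ref{nokernel}) gives $w=0$. Thus
$\det F(y_p)\ne0$, and $F(y_p)$ is positive definite on a punctured
neighbourhood of $p$.
\medskip

\noi\textbf{Step 3. Prescribing finitely many jets.} Let $P$ be the set of
those $p\in[-1,1]$ for which there is no $y\in R^r$ with $F(p,y)\succ0$. This
set is semi-algebraic, and by Step 2 it contains no interval. So it is finite.
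Choose an integer $N$ larger than $\ord_p\det F(y_p)$ for all $p\in P$. Choose
$y^0\in R[t]^r$ with $y^0\equiv y_p$ modulo $(t-p)^N$ for all $p\in P$, and
put $\Pi=\prod_{p\in P}(t-p)^N$. We claim that $F(t,y^0+\Pi z)$ is stable.

If $p\in[-1,1]\setminus P$, then $\Pi(p)\ne0$. So the new pencil is positive
definite at some point $(p,z)$, and hence near that point.

Let $p\in P$. Near $p$ the eigenvalues of $F(y_p)$ are non-negative and
bounded, and their product vanishes to order at most $N-1$. So each of them is
at least $c|t-p|^{N-1}$, for some $c>0$ in $R$. For $|z|\le1$, the matrix
$F(t,y^0+\Pi z)$ differs from $F(y_p)$ by $O(|t-p|^N)$. It is therefore
positive semidefinite on a neighbourhood of $(p,0)$. $\Box$

\begin{rek}
Local solvability alone would not suffice. The two conditions
$$
\begin{pmatrix}1&y\\ y&1+t^2\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}y+t&1\\ 1&y-t\end{pmatrix}\succeq0
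$$
have the single solution $y=\sqrt{1+t^2}$. Here the kernel is not defined over
$R(t)$, and this is what linear disjointness excludes in Step 2.
\end{rek}

\section*{\Large Part 2. Certificates.}
\setcounter{section}{2}
\setcounter{subsection}{0}

\subsection{Preorderings and their supports.}

In Part 2 we assume that $g_1=1-|x|^2$. Recall two forms of the
Positivstellensatz, valid over every real closed field (\cite{BCR}, \S4.4).
\begin{enumerate}
\item[(P1)] If $\varphi\ge0$ on $S$, then $\tau\varphi=\varphi^{2N}+\tau'$ for
some $N$ and some $\tau,\tau'\in T$. In particular, $\tau\varphi\in T$ and
$Z(\tau)\subset Z(\varphi)$.
\item[(P2)] If $\varphi=0$ on $Z(b)$, then $-\varphi^{2N}\in T+bA$ for some
$N$.
\end{enumerate}

\begin{lem}\label{norm}
For $p\in A$, the polynomials $\|p\|\pm p$ have representations whose degree
is bounded in terms of $\deg p$.
\end{lem}

\noi Proof: We have $1-x_i^2=g_1+\sum_{j\ne i}x_j^2$. The identity
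$1-u^2v^2=(1-u^2)+u^2(1-v^2)$ then gives $1-\mu^2\in T$ for every monomial
$\mu$. Finally, $2(1\pm\mu)=(1\pm\mu)^2+(1-\mu^2)$. $\Box$
\medskip

\noi\textbf{Notation.} For $b\in A$, let $I(b)$ be the set of all $c\in A$
such that both $c$ and $-c$ belong to $T+bA$.

\begin{lem}\label{support}
(1) $I(b)$ is an ideal containing $b$. If $\dim Z(b)\le1$, then
$\dim A/I(b)\le1$.

(2) If $\tau\in T$ and $\tau b\in I(b')$, then $\tau I(b)\subset I(b')$.
\end{lem}

\noi Proof: The set $I(b)$ is an additive group, closed under multiplication
by squares, and every element of $A$ is a difference of two squares. By (P2),
the radical of $I(b)$ contains the ideal of $Z(b)$. This proves (1). For (2),
let $c\in I(b)$. Then
$\pm\tau c\in T+\tau bA\subset T+I(b')\subset T+b'A$. $\Box$

\subsection{From a certificate to a representation.}

Let $t\in A$ be a non-zero linear form. For each $e\in\{0,1\}^m$, let $v_e$ be
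a column vector with entries in $A$. For a block diagonal symmetric matrix
$G=(G_e)_e$ over $R[t]$, with blocks of the corresponding sizes, put
$$
\Phi(G)=\sum_e g^e\,v_e^{\top}G_ev_e\in A.
$$
The map $\Phi$ is $R[t]$-linear.

\begin{deft}\label{certificate}
A \textbf{certificate} for $(f,g)$ consists of $t$ and $(v_e)$ as above,
matrices $G^0,\dots,G^r$ as above, and polynomials $s$ and $a_j^\pm$
($0\le j\le r$), subject to the following conditions.

(1) The polynomials $s$, $1-s$, $sf$ and $1-t^2$ belong to $T$.

(2) Put $c_0=f-\Phi(G^0)$, and $c_j=-\Phi(G^j)$ for $j\ge1$. Then
$\pm c_j-a_j^\pm sf\in T$ for all $j$.

(3) The pencil $G^0+y_1G^1+\dots+y_rG^r$ is stable.

\noi The certificate has \textbf{complexity} at most $N$ if $N$ bounds $r$,
the lengths of the $v_e$, the degrees of all the polynomials involved, and the
degrees of representations for the memberships in (1) and (2). When $R=\R$, it
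has \textbf{size} at most $B$, where $B\ge1$, if $\|a_j^\pm\|\le B$ for all
$j$ and the pencil is $B^{-1}$-stable.
\end{deft}

For fixed $n,m,d,N$, the existence of a certificate of complexity at most $N$
is a first order condition on the coefficients of $(f,g)$. If we also ask for
size at most $B$, it is a first order condition on $(f,g,B)$.

We shall use the matrix form of the Markov--Luk\'acs theorem \cite{DSt}. It
says that a symmetric matrix over $\R[t]$ of degree at most $2k$, positive
semidefinite on $[-1,1]$, equals $P^\top P+(1-t^2)Q^\top Q$ for some
rectangular matrices $P,Q$ over $\R[t]$ of degree at most $k$.

\begin{prop}\label{degree}
Let $R=\R$. If $(f,g)$ has a certificate of complexity at most $N$ and size at
most $B$, then $f\in T$ and $\deg_g(f)\le C_1B^3$, where $C_1$ depends only on
$n,m,d,N$.
\end{prop}

\noi Proof: The implied constants below depend only on $n,m,d,N$. Lemma
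\ref{approx} provides $y_1,\dots,y_r\in\R[t]$ of degree $O(B^3)$ such that
$G=G^0+\sum y_jG^j$ is positive semidefinite on $[-1,1]$ and $|y_j|\le2B$
there. Put $\lambda_j^\pm=B\pm y_j/2$. By the Markov--Luk\'acs theorem,
$\Phi(G)$ and the $\lambda_j^\pm$ have representations of degree $O(B^3)$. We
have
$$
f=\Phi(G)+c_0+\sum_{j\ge1}y_jc_j
=\Phi(G)+c_0+\sum_{j\ge1}\left(\lambda_j^+c_j+\lambda_j^-(-c_j)\right).
$$
Put $a=a_0^++\sum_{j\ge1}(\lambda_j^+a_j^++\lambda_j^-a_j^-)$. By condition
(2), the polynomial
$$
\tau=f-asf
$$
has a representation of degree $O(B^3)$. Since
$\lambda_j^++\lambda_j^-=2B$, we also have
$$
B+2rB^2+a=(B+a_0^+)+\sum_{j\ge1}
\left(\lambda_j^+(B+a_j^+)+\lambda_j^-(B+a_j^-)\right).
$$
Let $k=\lceil B+2rB^2\rceil$. By Lemma \ref{norm}, $k+a$ has a representation
of degree $O(B^3)$.

Put $u=1-s$ and $q=1+u+\dots+u^{k-1}+au^k$. Then $u^k(1-as)+sq=1$, so that
\begin{equation}\label{lift}
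f=u^k\tau+q\cdot sf.
\end{equation}
Moreover,
\begin{equation}\label{qinT}
q=(k+a)u^k+\sum_{i=0}^{k-1}(u^i-u^k)
=(k+a)u^k+s\sum_{i=0}^{k-1}\ \sum_{j=i}^{k-1}u^j.
\end{equation}
The polynomials $u$, $s$ and $sf$ have representations of degree at most $N$.
Degrees of representations add under multiplication, and $k=O(B^2)$. Hence
(\ref{lift}) and (\ref{qinT}) give a representation of $f$ of degree
$O(B^3)$. $\Box$

\subsection{From a curve to a certificate.}\label{curves}

Now let $R=\R^{\mathcal U}$, and let $(f,g)$ be defined over $R$, with
components $(f_\nu,g_\nu)$. The symbols $S$, $T$, $Z(b)$ and $I(b)$ refer to
$R$. Note that $f_\nu\in T(g_\nu)$ for all $\nu$ implies $f\ge0$ on $S$. It
does not imply $f\in T$, since the degrees of the representations may be
unbounded.

\begin{deft}\label{reduction}
A \textbf{reduction to a curve} for $(f,g)$ consists of an element $s\in T$
with $sf\in T$, an ideal $\ga\subset A$ with $\dim A/\ga\le1$, and ideals
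$J_e\subset A$, such that the following hold with $\gc=I(sf)$.

(1) $g^e\ga J_e^2\subset\gc$ for all $e$.

(2) For almost all $\nu$, we have $f_\nu\equiv\sum_e\sigma_{e,\nu}g_\nu^e$
modulo $\gc_\nu$, where $\sigma_{e,\nu}$ is a sum of squares of elements of
$J_{e,\nu}$.
\end{deft}

\begin{prop}\label{curve}
If $(f,g)$ has a reduction to a curve, then it has a certificate over $R$.
\end{prop}

\noi Proof: By Noether normalization, $A/\ga$ is a finite $R[t]$-module for
some non-zero linear form $t$. Multiplying $s$ and $t$ by positive constants,
we may assume that $\|s\|\le1$ and $\|t\|\le1$. Condition (1) of Definition
\ref{certificate} then follows from Lemma \ref{norm}.

Each $J_e/\ga J_e$ is a finite $R[t]$-module. Choose a vector $v_e$ with
entries $v_{ej}\in J_e$ which generate this module and also generate the ideal
$J_e$. The relations $x_iv_{ej}\in\sum_kR[t]v_{ek}+\ga J_e$ are finite in
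number, so they hold for almost all components. Therefore
$$
J_{e,\nu}=\sum_k\R[t_\nu]\,v_{ek,\nu}+\ga_\nu J_{e,\nu}.
$$
Decompose an element $q\in J_{e,\nu}$ accordingly, as $q=q'+q''$. Then
$g_\nu^e(q^2-q'^2)\in\gc_\nu$, by Definition \ref{reduction} (1). Applying
this to the squares in Definition \ref{reduction} (2), we obtain block
diagonal matrices $\Gamma_\nu$ over $\R[t_\nu]$, positive semidefinite on
$\R$, such that
\begin{equation}\label{congruence}
f_\nu\equiv\Phi_\nu(\Gamma_\nu)\pmod{\gc_\nu}.
\end{equation}

Consider the $R[t]$-module $M$ of all pairs $(\lambda,G)$, defined over
$R[t]$, such that $\lambda f-\Phi(G)\in\gc$. Take $t$ as one of the
coordinates. Then $M$ is obtained from a module of syzygies over $A$ by
projecting and eliminating the other coordinates. By (U2), $M_\nu$ is the
analogous module for the $\nu$-th component, for almost all $\nu$. By
(\ref{congruence}), it contains $(1,\Gamma_\nu)$.

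It follows that the first coordinates of the elements of $M$ generate the unit
ideal of $R[t]$. So $M$ has generators of the form
$(1,G^0),(0,G^1),\dots,(0,G^r)$. For almost all $\nu$ we then have
$\Gamma_\nu=G^0_\nu+\sum_jy_{j,\nu}G^j_\nu$ with polynomials $y_{j,\nu}$.

Thus Proposition \ref{stabilize} applies to the pencil $G^0+\sum y_jG^j$.
After the substitution it provides, the pencil is stable, and its new
coefficients still satisfy $f-\Phi(G^0)\in\gc$ and $\Phi(G^j)\in\gc$ for
$j\ge1$. The polynomials $a_j^\pm$ exist by the definition of $\gc=I(sf)$.
$\Box$

\section*{\Large Part 3. Proofs of the degree bounds.}
\setcounter{section}{3}
\setcounter{subsection}{0}

What remains for the upper bounds is to construct reductions to a curve. Under
(a), the zero set itself is the curve. Under (b), we first divide out the
surfaces along which $f$ vanishes. Both cases are treated in \S\ref{ab}. Under
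(c), division is replaced by the use of finitely many valuation ideals
(\S\ref{c}). The compactness argument is given in \S\ref{end}, and the lower
bounds in \S\ref{lower}.

In \S\S\ref{ab}--\ref{c} we keep the setting of \S\ref{curves}, with
$g_1=1-|x|^2$, and we assume that $f_\nu\in T(g_\nu)$ for all $\nu$.

\subsection{Zero sets of dimension at most one, and solids in $3$-space.}
\label{ab}

\begin{prop}\label{casea}
If $(f,g)$ satisfies (a), then it has a reduction to a curve.
\end{prop}

\noi Proof: By (P1), there is $s\in T$ with $sf\in T$ and $Z(sf)=Z(f)$. Take
$\ga=I(sf)$ and $J_e=A$, and apply Lemma \ref{support} (1). $\Box$

\begin{prop}\label{caseb}
If $(f,g)$ satisfies (b) and $f\ne0$, then it has a reduction to a curve.
\end{prop}

\noi Proof: Write $f=Df'$, where $D$ is the product, with multiplicities, of
the irreducible factors $h$ of $f$ such that $\dim Z(h)=2$. Then
$\dim Z(f')\le1$. For each $e$, let $q_e$ be the smallest product of powers of
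these factors such that $D$ divides $g^eq_e^2$. Write
$g^eq_e^2=D\gamma_e$ and put $J_e=q_eA$.

We first check Definition \ref{reduction} (2). The factorizations and
dimensions above hold for almost all components. Fix such a $\nu$ and omit it
from the notation. Let $g^eq^2\ne0$ be a term of a representation of $f$, so
that $0\le g^eq^2\le f$ on $S$. Let $h$ be an irreducible factor of $D$, and
write $g^eq^2=h^iw$ and $f=h^jw'$, with $w,w'$ prime to $h$. The common zeros
of $h$ and $w$ have dimension at most one, so $w\ne0$ at some point of $Z(h)$.
By (b), this point is a limit of points of $S$ where $h\ne0$. At those points
$|w|\le|h|^{j-i}|w'|$, and hence $i\ge j$. Thus $D$ divides $g^eq^2$, which
means that $q_e$ divides $q$, as required.

Dividing the representation by $D$, we also see that $f'$ vanishes at every
common zero of the $\gamma_e$. By (U1), this remains true over $R$.

We now work over $R$. We have $D^2f'\gamma_e=fg^eq_e^2\ge0$ on $S$, so
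$f'\gamma_e\ge0$ on $S$ by (b). By (P1), there is $\tau_e\in T$ with
$\tau_ef'\gamma_e\in T$ and $Z(\tau_e)\subset Z(f'\gamma_e)$. Put
$s=\sum_e\tau_e\gamma_e^2\in T$. Then
$$
sf=\sum_e(\tau_ef'\gamma_e)(g^eq_e^2)\in T.
$$
At a point of $S$ where $f'\ne0$, some $\gamma_e$ is non-zero, so $s>0$ there.
Hence $Z(sf')=Z(f')$, and $\ga=I(sf')$ satisfies $\dim A/\ga\le1$. Finally,
$g^eq_e^2\cdot sf'=\gamma_e\,sf\in I(sf)$. By Lemma \ref{support} (2), we get
$g^eq_e^2\ga\subset I(sf)$. $\Box$

\subsection{Valuation ideals and manifolds of dimension at most four.}\label{c}

We first treat the following form of hypothesis (c), for real data.
\begin{enumerate}
\item[(c$'$)] The list $g$ contains $\pm h_1,\dots,\pm h_p$, where $n-p\le4$.
The set $S$ is the set of common zeros of the $h_j$, and their gradients are
independent on $S$. The polynomial $f$ is a sum of squares modulo the ideal
$(h)=(h_1,\dots,h_p)$.
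\end{enumerate}
In this section we assume that all the $(f_\nu,g_\nu)$ satisfy (c$'$). The
conditions on $g$ then hold over $R$, and $(h)\subset T\cap-T$.

\begin{thm}\textnormal{\textbf{(Scheiderer \cite{S1})}}\label{local}
In a regular local ring of dimension at most two containing $\frac12$, every
element which is non-negative on the real spectrum is a sum of squares.
\end{thm}

\begin{lem}\label{denominator}
If $\varphi\in A$ is non-negative on $S$, then there is a sum of squares $b$
such that $b\varphi\in T$ and $\dim Z(b)\le1$.
\end{lem}

\noi Proof: The elements $w\in A$ with $w^2\varphi\in T$ generate an ideal.
Choose generators $w_1,\dots,w_k$ among them, and put $b=\sum w_i^2$.

Suppose that the Zariski closure of $Z(b)$ has an irreducible component of
dimension at least two, and let $\gp$ be its ideal. Then $\gp$ contains all
the $w_i$ and $h_j$, and it is contained in the maximal ideal of a point of
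$S$. The local ring of $A/(h)$ at that point is regular of dimension at most
four. So $(A/(h))_\gp$ is regular of dimension at most two. By the Artin--Lang
theorem, $\varphi$ is non-negative on the real spectrum of $A/(h)$. Theorem
\ref{local} gives $w\notin\gp$ with $w^2\varphi\in T$. This is a
contradiction. $\Box$

\begin{lem}\label{valideal}
There is an ideal $J\subset A$ with the following properties.

(1) For every $q\in J$, there is $C\in R$ such that $q^2\le Cf$ on $S$.

(2) For almost all $\nu$, every real polynomial $q$, of any degree, which
satisfies $q^2\le f_\nu$ on $S_\nu$ belongs to $J_\nu$.
\end{lem}

\noi Proof: We use the fact that the real points of an irreducible variety are
Zariski dense as soon as one of them is non-singular (\cite{BCR}, \S3.3).

Let $X$ run over the irreducible components of the $R$-variety $\{h=0\}$ which
meet $S$. All the points of $X(R)$ are non-singular, and these sets cover $S$.
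By (U2), it is enough to find for each $X$ an ideal which satisfies (2), and
satisfies (1) on $X(R)$; we then take the intersection. If $f=0$ on $X$, the
ideal of $X$ will do, by (U3) and the fact just recalled.

Otherwise, by \cite{Hi}, there is a projective birational morphism
$\pi:Y\to X$ with $Y$ non-singular, such that the divisor $\sum a_EE$ of
$\pi^*f$ has simple normal crossings. For each component $E$ of this divisor
with $E(R)\ne\emptyset$, consider the valuation ideal
$$
J_E=\{q\in A\ |\ 2\,\ord_E(\pi^*q)\ge a_E\}.
$$
We show that the intersection of these finitely many ideals is suitable.

If $q$ belongs to all the $J_E$, then $\pi^*(q^2/f)$ is regular at every point
of $Y(R)$. This set is closed and bounded, so the function is bounded on it.
The image of $Y(R)$ is dense in $X(R)$, and (1) follows.

It remains to prove (2) for one ideal $J_E$. Choose an affine open set
$U\subset Y$ which contains a point of $E(R)$ and on which the ideal of $E$ is
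generated by one element $\eta$. Put $k=\lceil a_E/2\rceil$. Then $J_E$ is the
kernel of $A\to R[U]/(\eta^k)$, and $\pi^*f=\eta^{a_E}w$ with $w\in R[U]$. By
(U1)--(U3), the following statements hold for almost all $\nu$:
\begin{itemize}
\item $J_{E,\nu}$ is the kernel of $\R[x]\to\R[U_\nu]/(\eta_\nu^k)$, and
$\pi_\nu^*f_\nu=\eta_\nu^{a_E}w_\nu$;
\item $U_\nu$ is non-singular, and $\pi_\nu$ maps its real points to $S_\nu$;
\item $(\eta_\nu)$ is a prime ideal, defining a non-singular hypersurface
$E_\nu$ of $U_\nu$ which has a real point.
\end{itemize}
Fix such a $\nu$, and let $q^2\le f_\nu$ on $S_\nu$. Suppose that
$\pi_\nu^*q=\eta_\nu^jq'$ with $j<k$, so that $2j<a_E$. At the real points of
$U_\nu$ outside $E_\nu$ we have $q'^2\le\eta_\nu^{a_E-2j}w_\nu$. By
continuity, $q'$ vanishes on $E_\nu(\R)$. Hence $\eta_\nu$ divides $q'$. By
induction on $j$, we find that $\eta_\nu^k$ divides $\pi_\nu^*q$, that is,
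$q\in J_{E,\nu}$. $\Box$

\begin{prop}\label{casec}
If all the $(f_\nu,g_\nu)$ satisfy (c$\,'$), then $(f,g)$ has a reduction to a
curve.
\end{prop}

\noi Proof: By Lemma \ref{denominator}, there is $s\in T$ with $sf\in T$ and
$\dim Z(s)\le1$. Let $\gc=I(sf)$. Let $J_0=J$ be the ideal of Lemma
\ref{valideal}, and let $J_e=0$ for $e\ne0$. If $f_\nu\equiv\sum q_i^2$ modulo
$(h_\nu)$, then $q_i^2\le f_\nu$ on $S_\nu$, so $q_i\in J_\nu$ for almost all
$\nu$. Since $(h)\subset\gc$, Definition \ref{reduction} (2) holds.

Let $\mathcal Q$ consist of a finite set of generators of $J$, together with
their pairwise sums. The squares of the elements of $\mathcal Q$ generate
$J^2$. For $q\in\mathcal Q$, choose $C$ with $Cf-q^2\ge0$ on $S$, and let
$b_q$ be given by Lemma \ref{denominator} for this polynomial. Then
$sb_qq^2\in T$ and
$$
-sb_qq^2=s\,b_q(Cf-q^2)-Cb_q\,sf\in T+sfA.
$$
Thus $sb_qq^2\in\gc$. Put $b=s\prod_{q\in\mathcal Q}b_q$ and $\ga=I(b)$. We
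have $\dim Z(b)\le1$, so $\dim A/\ga\le1$. Since $q^2b\in\gc$, Lemma
\ref{support} (2) gives $q^2\ga\subset\gc$ for all $q\in\mathcal Q$. Therefore
$\ga J^2\subset\gc$. $\Box$

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{surfaces}.}
\label{end}

\noi Proof of Theorem \ref{main}: Rescaling the variables and $g_1$ is a
semi-algebraic operation over $\Q$ on the data. It changes neither
$\deg_g(f)$ nor the hypotheses. So we may assume that $g_1=1-|x|^2$, and also
that $f\ne0$.

Let $\mathcal C$ be the class of real data $(f,g)$, with the given $n,m,d$,
such that $f\in T(g)$ and one of (a), (b), (c$'$) holds. We claim that for
some $N$, every member of $\mathcal C$ has a certificate of complexity at most
$N$. If not, choose for each $\nu$ a member $(f_\nu,g_\nu)$ which has no
certificate of complexity at most $\nu$. One of the three hypotheses holds for
almost all $\nu$, and we may discard the other indices. By Proposition
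\ref{casea}, \ref{caseb} or \ref{casec}, followed by Proposition \ref{curve},
the resulting pair $(f,g)$ over $\R^{\mathcal U}$ has a certificate. Let $N$
be its complexity. By (U1), almost all $(f_\nu,g_\nu)$ have a certificate of
complexity at most $N$. For $\nu\ge N$ this is a contradiction, and the claim
is proved.

For this $N$, let $B(f,g)$ be the infimum of the sizes of the certificates of
complexity at most $N$, and put $B(f,g)=1$ if there are none. This function is
semi-algebraic over $\Q$. By Proposition \ref{degree}, the function
$\kappa=C_1(B+1)^3$ bounds $\deg_g(f)$ on $\mathcal C$.

Next we reduce (c) to (c$'$). Introduce new variables $w_1,\dots,w_l$. Let
$g'$ consist of
$$
g_1'=1+\sum_{i\le l}\|g_i\|-|x|^2-\sum_{i\le l}w_i^2,
$$
the $\pm h_j$, and the $\pm(w_i^2-g_i)$ for $i\le l$. Modulo the
$w_i^2-g_i$, we have
$$
g_1'\equiv g_1+\sum_{i\le l}(\|g_i\|-g_i).
$$
By Lemma \ref{norm}, the right hand side has a representation of bounded
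degree in $T(g)$. So $g'$ defines the set $\{h_j=0,\ w_i^2=g_i\}$. By (c), the
gradients of these equations are independent on this set. If $f\in T(g)$, then
$f$ is a sum of squares modulo the equations. Hence, after rescaling, $(f,g')$
satisfies (c$'$), and $k=\deg_{g'}(f)$ is bounded by a semi-algebraic function
of $(f,g)$.

Take a representation in $T(g')$ of degree $k$. Reduce it modulo the
$w_i^2-g_i$, expand it in the basis $(w^e)_{e\in\{0,1\}^l}$ over $\R[x]$, and
take the coefficient of $w^0$. A square $(\sum p_ew^e)^2$ contributes
$\sum g^ep_e^2$. A multiple of $h_j$ lies in $T(g)$, because
$4ah_j=(a+1)^2h_j+(a-1)^2(-h_j)$. We obtain a representation in $T(g)$ of
degree $O(k+1)$. This proves the first assertion.

Finally, the graph of $\kappa$ is described by the signs of finitely many
polynomials $P_i(\xi,y)$ with integer coefficients, where $\xi$ is the vector
of coefficients of $(f,g)$. For fixed $\xi$, the number $\kappa(\xi)$ is a
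root of some $P_i(\xi,\cdot)$ which is not identically zero. Otherwise the
signs would be constant near $\kappa(\xi)$, and the graph would contain a
vertical segment. Now let $\xi$ be rational of height $H$. After clearing
denominators, that polynomial has integer coefficients of absolute value
$O(H^c)$, where $c$ depends only on the $P_i$. By Cauchy's bound, its roots
are $O(H^c)$. $\Box$
\medskip

\noi Proof of Corollary \ref{surfaces}: (1) Let $g$ consist of a rational
polynomial $\rho-|x|^2$, positive on $X(\R)$, and of rational generators of
the ideal of $X$, taken with both signs. By \cite{S4}, both $f$ and $g_1$ are
sums of squares on $X$. If $f$ vanishes on $X$, there is nothing to prove.
Otherwise (a) holds. Apply Theorem \ref{main}, and replace $g_1$ by a fixed
sum of squares.

(2) Take $g=(2-|x|^2,\pm(1-|x|^2))$. Then (c) holds, and $f\in T$ by
assumption. So $f=\sum q_i^2$ on the unit sphere, with $\deg q_i\le2j$ for
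some $j$ such that $d\le j\le CH^c$. Since $f$ is even, we may replace each
$q_i$ by its even and odd parts. On the sphere, the even parts agree with
forms of degree $2j$, and the odd parts with forms of degree $2j-1$. Hence
$|x|^{4j-d}f=\sigma+|x|^2\sigma'$ with sums of squares $\sigma,\sigma'$. For
non-negative ternary forms, the existence of some $k$ is proved in \cite{S4}.
$\Box$

\subsection{Lower bounds.}\label{lower}

\begin{rek}\label{sharp}
Stengle \cite{St} proved that a representation of $1-x^2+\varepsilon$ in the
preordering generated by $(1-x^2)^3$ has degree at least
$c_0\,\varepsilon^{-1/2}$, for some $c_0>0$. For even $d$ and an integer
$M\ge2$, let
$$
g=(3-x^2-y^2,\ (1-x^2)^3,\ 1-y^2),\qquad f=1-x^2+(My-1)^2+y^d.
$$
Then $f>0$ on $S$, so $f\in T$, and the height is $H=M^2$. Substitute $y=1/M$
in a representation of $f$. Since $2-x^2$ belongs to Stengle's preordering, we
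find that $\deg_g(f)\ge c_0H^{d/4}-O(1)$. So the exponent in Theorem
\ref{main} is at least $d/4$, already in the plane.
\end{rek}

\noi Proof of Theorem \ref{corner}: Choose affine coordinates such that $z=0$
and $g_i=x_i+O(|x|^2)$ for $i=1,2$. Choose a closed ball $\Omega$ of positive
radius, centered at a small positive multiple of $(1,1,0,\dots,0)$, such that
$s\omega\in S$ for all $\omega\in\Omega$ and $0\le s\le1$. Put $g_0=1$.

If the theorem fails, there is a sequence of identities, with terms of degree
at most $k$, such that $\varepsilon k^4\to0$. Increasing $k$ if necessary, we
may assume that $k\to\infty$. Let $p=\sigma_ig_i$ be one of the terms. We
claim that the functions $k^4p(x/k^2)$ are uniformly bounded on a fixed
complex neighbourhood of the origin. Below, $C$ denotes constants independent
of $k$.

All the terms are non-negative on $S$. Hence
$0\le p(s\omega)\le C(s^2+k^{-4})$ for $\omega\in\Omega$ and $0\le s\le1$. Let
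$w$ be the polynomial of degree $k-1$ such that
$$
w(\sin^2\theta)=\frac{\sin^2k\theta}{k^2\sin^2\theta}.
$$
Then $w(0)=1$ and $0\le w(s)\le\min(1,k^{-2}s^{-1})$ on $[0,1]$. It follows
that $|p(s\omega)w(s)^2|\le Ck^{-4}$ on $[0,1]$.

Let $P$ be any polynomial of degree at most $3k$ with $|P|\le1$ on $[0,1]$. By
Markov's inequality, $|P^{(j)}(0)|\le(18k^2)^j$ for all $j$. So
$|P(s)-P(0)|\le e^{0.18}-1<\frac15$ for complex $s$ with
$|s|\le(100k^2)^{-1}$. Applying this to $w$ and to a multiple of
$p(s\omega)w(s)^2$, we get $|p(s\omega)|\le Ck^{-4}$ on this disc.

By Cauchy's inequalities, the homogeneous part $p_j$ of degree $j$ of $p$
satisfies $|p_j|\le Ck^{-4}(100k^2)^j$ on $\Omega$. A polynomial of degree $j$
which is bounded by $1$ on $\Omega$ is bounded by $C_\Omega^j$ on the complex
unit ball, where $C_\Omega$ depends only on $\Omega$. Summing over $j$ proves
the claim.

By Montel's theorem, along a subsequence each $k^4(\sigma_ig_i)(x/k^2)$
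converges near $0$ to an analytic function $\tau_i$, and $\sum\tau_i=x_1x_2$.
At real points we have $x_1\tau_1\ge0$ and $x_2\tau_2\ge0$, while
$\tau_i\ge0$ for the other indices. Therefore
$$
x_1x_2=s_0+x_1s_1+x_2s_2,
$$
where $s_0,s_1,s_2$ are analytic and non-negative near $0$.

We have $s_0(0)=0$, so $s_0$ vanishes to order at least two. Comparing linear
terms gives $s_1(0)=s_2(0)=0$, so $s_1$ and $s_2$ also vanish to order at
least two. The quadratic part of $s_0$ is then $x_1x_2$, which changes sign.
This contradiction proves the theorem. $\Box$

\end{document}
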